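# A short proof of the almost sure shape theorem for planar isotropic Brownian flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Bargen proved that the region swept by a bounded connected set under a planar isotropic Brownian flow with positive top Lyapunov exponent is asymptotically a deterministic disc. His inner bound holds almost surely, and his outer bound holds in probability. We give a short, elementary proof in which both bounds hold almost surely. The main observation is that boundedly many congruent copies of a continuum enclose the unit disc. By symmetry and Lévy's zero–one law, every continuum therefore spreads as fast as the disc does.

## 1. Introduction

Let $b:\mathbb R^2\to\mathbb R^{2\times2}$ be a nonconstant smooth covariance tensor with bounded derivatives, such that $b(0)=I$ and $b(x)=O^Tb(Ox)O$ for all orthogonal $O$. Let $M$ be the centred Gaussian vector field with covariance $(s\wedge t)\,b(x-y)$. The *isotropic Brownian flow* $\Phi_{s,t}$ is the solution flow of $dx_t=M(dt,x_t)$, and we write $\Phi_t=\Phi_{0,t}$.

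The matrix $b(x)$ has eigenvalue $B_L(|x|)$ along $x$ and $B_N(|x|)$ across $x$, where
$$1-B_L(r)=\tfrac12\beta_Lr^2+O(r^4),\qquad 1-B_N(r)=\tfrac12\beta_Nr^2+O(r^4),\qquad \beta_L,\beta_N>0 .$$
The top Lyapunov exponent is $(\beta_N-\beta_L)/2$; see [BH]. **We assume throughout that it is positive.**

Call $\gamma\subset\mathbb R^2$ *nontrivial* if it is bounded, connected and has at least two points. It need not be closed or path connected. Put
$$\gamma_t=\Phi_t(\gamma),\qquad d_t=\operatorname{diam}\gamma_t,\qquad \mathcal W_t(\gamma)=\bigcup_{0\le s\le t}\gamma_s .$$
Let $D(z,r)$ be the closed disc with centre $z$ and radius $r$, and let $D=D(0,1)$.

**Theorem.** *There is a constant $K\in(0,\infty)$, depending only on $b$, such that $\mathcal B=D(0,K)$ has the following property. For every nontrivial $\gamma$ and every $\varepsilon\in(0,1)$, almost surely*
$$(1-\varepsilon)t\mathcal B\ \subset\ \mathcal W_t(\gamma)\ \subset\ (1+\varepsilon)t\mathcal B\qquad\text{for all sufficiently large }t .$$

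### Previous results

Linear lower bounds on the growth of $\gamma_t$ are due to Cranston, Scheutzow and Steinsaltz [CSS1] and to Scheutzow and Steinsaltz [SS]. Linear upper bounds are in [CSS2] and [Sch]. Dolgopyat, Kaloshin and Koralov [DKK] proved an almost sure shape theorem for periodic incompressible flows, using stable manifolds.

For isotropic flows, the best result I know is van Bargen's [vB, Theorem 2.1]. It gives the inner inclusion almost surely for all large $t$, the outer inclusion almost surely along a sequence $t_k\to\infty$, and both inclusions with probability tending to one. Biskamp [Bi] uses it in this form to prove a support theorem for trajectories. I know of no proof other than the original one.

### What is new

The Theorem implies all three assertions of [vB, Theorem 2.1]. It also upgrades the outer inclusion to all large times, so that $\operatorname{diam}\mathcal W_t(\gamma)/t\to2K$ almost surely.

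The proof needs none of the following ingredients of [vB]:

- the preliminary hitting-time theorem, with its piecewise constructed submartingale and the drift lemma of [SS];
- the stable norm;
- the support theorem for flows;
- invariance under time reversal;
- positivity of the two-point density, obtained there from the theorems of Hörmander and Bismut.

The saving comes from reversing the order of the argument. In [DKK] and [vB] the speed is defined by the slowest curve, and one must then show that no set is faster. We define $K$ as the essential supremum of the upper speed of the unit disc, so the outer bound is nearly automatic. A fence of congruent copies shows that every nontrivial continuum has upper speed $K$ (Proposition 5). A covering argument turns upper speed into mean speed (Proposition 6). One supermartingale then gives the inner bound (Proposition 8).

Several ideas are borrowed, and are proved below in the form needed. Following the better of two particles comes from [CSS1, SS]. Negative powers of the distance are used as Lyapunov functions in [BS]. The covering argument is the one in Katznelson and Weiss's proof of the ergodic theorem [KW]; compare also [Li]. Restarting when the set is large, and sweeping small discs one at a time, follow [DKK, vB]. Lemma 3 is the familiar gluing of four crossings in planar percolation. Fences of another kind, built from stable manifolds and pieces of $\gamma_t$, appear in [DKK].

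## 2. Preliminaries

We use only the following basic properties of the flow ([BH], [Ku, Chapter 4]). Let $(\mathcal F_t)$ be its filtration.

**(F1)** Each $\Phi_t$ is a diffeomorphism of the plane, and $\Phi_t(x)$, $\Phi_t^{-1}(x)$, $\nabla\Phi_t(x)$ are continuous in $(t,x)$. The law of the flow is invariant under conjugation by rigid motions. For a finite stopping time $\tau$, the flow $(\Phi_{\tau,\tau+t})_{t\ge0}$ is a copy of $(\Phi_t)$ independent of $\mathcal F_\tau$.

**(F2)** For each $x$, $\Phi_t(x)$ is a standard planar Brownian motion started at $x$. The difference $w_t=\Phi_t(y)-\Phi_t(x)$ is a driftless diffusion with diffusion matrix $2(I-b(w))$.

A *continuum* is a nonempty compact connected set. For $0<\delta\le1$, let $\mathcal C_\delta$ be the set of continua $\Gamma$ with $0\in\Gamma$ and $\max_{x\in\Gamma}|x|=\delta$. We use two textbook facts about it, the second being the boundary bumping theorem [Na, Chapters IV–V].

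**(T)** $\mathcal C_\delta$ is compact in the Hausdorff metric. If $\gamma$ is a continuum of diameter at least $2\delta$ and $x\in\gamma$, then $x+\Gamma\subset\gamma$ for some $\Gamma\in\mathcal C_\delta$.

All random variables and auxiliary events constructed below depend on $\gamma$ only through its closure $\bar\gamma$, so nonclosed sets cause no measurability problems. The letter $C$ denotes constants that depend only on $b$ and may change from line to line.

**A normalisation.** By (F2), the distance $\rho_t=|w_t|>0$ has generator $\mathcal Gf=(1-B_L)f''+(1-B_N)f'/r$. Hence
$$\mathcal G\,r^{-q}=k_q(r)\,r^{-q},\qquad k_q(r)=q\,\frac{(1+q)(1-B_L(r))-(1-B_N(r))}{r^2}.$$
Each $k_q$ is bounded. Fix $\alpha>0$ with $(1+\alpha)\beta_L<\beta_N$, so that $k_\alpha(0+)<0$.

The rescaled flow $a^{-1}\Phi_{a^2t}(ax)$ has covariance tensor $b(a\,\cdot)$, and the Theorem is invariant under this rescaling. Taking $a$ small, we may therefore assume that for some $c>0$,
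$$k_\alpha\le-c,\qquad B_L<1,\qquad B_N<1\qquad\text{on }(0,2].\tag{1}$$

**Lemma 1 (sets do not collapse).** *Let $\gamma$ be nontrivial and $\sigma=\inf\{t\ge0:d_t\ge2\}$. Then*
$$\text{(a) }\ \sup_t\mathbb E\,d_t^{-\alpha}\le d_0^{-\alpha}+C,\qquad \text{(b) }\ \mathbb E\,d_1^{-3}\le Cd_0^{-3},\qquad\text{(c) }\ \mathbb E\,e^{c\sigma}\le1+(2/d_0)^\alpha .$$

*Proof.* Follow two points of $\bar\gamma$ at distance $d_0$, so that $d_t\ge\rho_t$. We have $\mathcal G r^{-\alpha}\le-cr^{-\alpha}+C$ and $\mathcal Gr^{-3}\le Cr^{-3}$. By Itô's formula, $e^{ct}(\rho_t^{-\alpha}-C/c)$ and $e^{-Ct}\rho_t^{-3}$ are local supermartingales. They are bounded below on bounded time intervals, hence are supermartingales. This gives (a) and (b).

For (c), assume $d_0<2$ and let $\sigma'\ge\sigma$ be the first time at which $\rho_t=2$. By (1), $e^{ct}\rho_t^{-\alpha}$ stopped at $\sigma'$ is a supermartingale. Thus $2^{-\alpha}\mathbb E\,e^{c(t\wedge\sigma')}\le d_0^{-\alpha}$. Let $t\to\infty$. ∎

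In particular, by Markov's inequality,
$$\sup_t\mathbb P(d_t<2\delta)\le(2\delta)^\alpha(d_0^{-\alpha}+C).\tag{2}$$

**Lemma 2 (at most linear growth).** *Let $R_t=\sup\{|\Phi_s(x)|:s\le t,\ x\in D\}$. Then $\mathbb E\,e^{R_t}\le Ce^{Ct}$.*

*Proof.* Parametrise the unit circle by $x(u)=(\cos u,\sin u)$, and set
$$S(u)=\sup_{s\le t}|\Phi_s(x(u))|,\qquad V(u)=\sup_{s\le t}|\partial_u\Phi_s(x(u))| .$$
Since $\Phi_s$ is an open map, $|\Phi_s|$ attains its maximum over $D$ on the circle. Integrating the $u$-derivative of $\exp|\Phi_s(x(u))|$ gives
$$e^{R_t}\le e^{S(0)}+\int_0^{2\pi}e^{S(u)}V(u)\,du .$$
The one-point motion is Brownian, so $\mathbb E\,e^{2S(u)}\le Ce^{Ct}$. Since $\operatorname{tr}(I-b(w))\le C|w|^2$, the inequalities of Gronwall and Doob give $\mathbb E\sup_{s\le t}|w_s|^2\le4e^{Ct}|w_0|^2$. Fatou's lemma for difference quotients then gives $\mathbb E\,V(u)^2\le4e^{Ct}$. Conclude by Cauchy–Schwarz. ∎

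Let $I_1,\dots,I_4$ be the segments $[-4,4]\times\{\pm2\}$ and $\{\pm2\}\times[-4,4]$. Together they form the symbol #.

**Lemma 3 (fences).** *For $j=1,\dots,4$, let $F_j$ be a continuum within Hausdorff distance $1$ of $I_j$. Every connected set that meets $[-1,1]^2$ and is not contained in $[-3,3]^2$ meets $F=\bigcup_jF_j$.*

*Proof.* Otherwise the set lies in one component of the open set $\mathbb R^2\setminus F$. Then some path avoiding $F$ starts in $[-1,1]^2$ and leaves $[-3,3]^2$. Stop it when it first meets the boundary of $[-3,3]^2$, say on the top side. Its part $\pi$ after the last visit to height $1$ crosses the rectangle $Q=[-3,3]\times[1,3]$ from bottom to top.

The continuum close to $[-4,4]\times\{2\}$ lies in the strip $\mathbb R\times[1,3]$, misses $\pi$, and meets both $\{x_1\le-3\}$ and $\{x_1\ge3\}$. The component of the strip minus $\pi$ that contains it is relatively open, hence path connected. So some path crosses $Q$ from left to right without meeting $\pi$, which is impossible. ∎

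## 3. The speed

For a bounded set $\gamma$ and a unit vector $e$, put
$$H_n^e(\gamma)=\sup_{y\in\gamma_n}y\cdot e,\qquad L^e(\gamma)=\limsup_{n\to\infty}\frac{H_n^e(\gamma)}n,$$
where $n$ runs through the integers. Define
$$K=\operatorname{ess\,sup}L^e(D).$$
By isotropy, $K$ does not depend on $e$.

**Proposition 4 (outer bound).** *We have $0<K<\infty$. For every bounded $\gamma$, almost surely*
$$\limsup_{t\to\infty}\ \frac1t\sup_{y\in\gamma_t}|y|\le K.\tag{3}$$

*Proof. Finiteness.* By Lemma 2, $Z=\sum_{n\ge1}e^{R_n-C'n}$ is integrable for a large constant $C'$. Since $R_n\le C'n+Z$, we get $K\le C'$. The same inequality allows us to apply the reverse Fatou lemma, which gives
$$K\ge\limsup_n\mathbb E\,h_n/n,\qquad\text{where } h_n=H^e_n(D).$$

*Positivity.* Take $\gamma=D$. By (2), fix $\delta\le1$ such that $\mathbb P(d_m\ge2\delta)\ge\frac12$ for all $m$.

By (1), the diffusion $w_t$ is elliptic in the connected open set $\{0<|w|<2\}$. Started there, it lies at time $1$ in any given nonempty open subset with positive probability (the support theorem for elliptic diffusions, [Ba, §I.8]). Hence $\mathbb E(w_1\cdot e)^+>0$ whenever $|w_0|=\delta$. By Fatou's lemma this expectation is lower semicontinuous in $w_0$, so it is at least some $g>0$ on that circle.

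Given $\mathcal F_m$, choose $x\in\gamma_m$ with $x\cdot e=h_m$. Following $x$ shows that $\mathbb E[h_{m+1}-h_m\mid\mathcal F_m]\ge0$. If $d_m\ge2\delta$, connectedness also provides $y\in\gamma_m$ with $|y-x|=\delta$. Writing $x',y'$ for the images under $\Phi_{m,m+1}$, we have
$$h_{m+1}\ge x'\cdot e+\big((y'-x')\cdot e\big)^+,$$
so the conditional mean increment is then at least $g$. Thus $\mathbb E\,h_n\ge gn/2$ and $K\ge g/2$.

*Proof of (3).* Finitely many translates of $D$ cover $\gamma$, so $L^e(\gamma)\le K$ almost surely for each $e$. For $k\ge3$ equally spaced unit vectors $e_j$ we have $|y|\cos(\pi/k)\le\max_jy\cdot e_j$. Letting $k\to\infty$ gives (3) along integer times.

To interpolate, cover $D(0,(K+1)n)$ by $O(n^2)$ unit discs. By Lemma 2, the probability that some point of this disc is moved by more than $\sqrt n$ during $[n,n+1]$ is $O(n^2e^{-\sqrt n})$. The Borel–Cantelli lemma gives (3). ∎

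The next proposition is the main step.

**Proposition 5 (all continua are equally fast).** *For every nontrivial continuum $\gamma$ and every $e$, almost surely $L^e(\gamma)=K$.*

*Proof.* By (3), it suffices to fix $v\in(0,K)$ and show that $L^e(\gamma)>v$ almost surely. We first prove that for each $\delta\in(0,1]$,
$$p_\delta:=\inf_{\Gamma\in\mathcal C_\delta}\mathbb P(L^e(\Gamma)>v)>0.\tag{4}$$

Let $O$ be the rotation by an angle $\eta\in(0,\pi/2)$ so small that $v+\eta K<K$. Given $\Gamma\in\mathcal C_\delta$, pick $a\in\Gamma$ with $|a|=\delta$, and put $a'=Oa$. Use linear coordinates with basis $(ma,ma')$. Choose the integer $m$, depending only on $\delta$ and $\eta$, so large that all points of $D$ have coordinate vectors of norm at most $1$. Consider the four sets
$$\bigcup_{|k|\le4m}(\Gamma+ka)\pm2ma',\qquad\bigcup_{|k|\le4m}(O\Gamma+ka')\pm2ma .$$
They are continua, because consecutive copies share a point. In the new coordinates they are within Hausdorff distance $1$ of the segments $I_j$, and $D\subset[-1,1]^2$.

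The preimage under $\Phi_n$ of the half-plane $\{y:y\cdot e\ge H_n^e(D)\}$ is connected and unbounded, and it meets $D$. By Lemma 3 it meets one of the $4(8m+1)$ copies $\Gamma_i$ of $\Gamma$ used above. So $H_n^e(D)\le\max_iH_n^e(\Gamma_i)$ for every $n$, and therefore
$$L^e(D)\le\max_iL^e(\Gamma_i).$$
By (F1), each $L^e(\Gamma_i)$ has the law of $L^e(\Gamma)$ or of $L^{e'}(\Gamma)$, where $e'=O^{-1}e$. Since $|e'-e|\le\eta$, (3) gives $L^{e'}(\Gamma)\le L^e(\Gamma)+\eta K$ almost surely. A union bound yields
$$\mathbb P\big(L^e(D)>v+\eta K\big)\le4(8m+1)\,\mathbb P\big(L^e(\Gamma)>v\big).$$
The left side is positive by the definition of $K$. This proves (4).

Now let $U=\{L^e(\gamma)>v\}$. An upper speed is unchanged if we restart the clock at time $n$ from the set $\gamma_n$. So (F1), (T) and (4) give
$$\mathbb P(U\mid\mathcal F_n)\ge p_\delta\quad\text{on }\{d_n\ge2\delta\}.$$
By Lévy's zero–one law, the left side tends to $0$ almost surely on $U^c$. Hence, almost surely on $U^c$, we have $d_n<2\delta$ for all large $n$. It follows that $\mathbb P(U^c)\le\sup_n\mathbb P(d_n<2\delta)$. By (2), this tends to $0$ as $\delta\to0$. ∎

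**Proposition 6 (mean speed).** *We have*
$$\liminf_{n\to\infty}\ \frac1n\inf_{\Gamma\in\mathcal C_1,\ |e|=1}\mathbb E\,H_n^e(\Gamma)\ge K .$$

*Proof.* By isotropy we may fix $e$. Fix also $v\in(0,K)$ and $\eta>0$. By (2), choose $\delta$ such that $\mathbb P(d_m<2\delta)\le\eta^2/2$ for all $m$ and all initial sets in $\mathcal C_1$.

On the compact space $\mathcal C_\delta$, consider the functions
$$q_N(\Gamma)=\mathbb P\big(H_k^e(\Gamma)\le vk\text{ for }1\le k\le N\big).$$
They are upper semicontinuous by Fatou's lemma, because $H_k^e$ is continuous in $\Gamma$. They decrease to $0$ by Proposition 5. By Dini's theorem, there is an $N$ with $q_N\le\eta^2/2$ on $\mathcal C_\delta$.

Now let $\Gamma\in\mathcal C_1$ and $h_m=H_m^e(\Gamma)$. Call $m$ *bad* if $h_{m+k}-h_m\le vk$ for all $1\le k\le N$. Given $\mathcal F_m$, take $x\in\Phi_m(\Gamma)$ with $x\cdot e=h_m$. Applying (T) at $x$ gives
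$$\mathbb P(m\text{ is bad})\le\mathbb P(d_m<2\delta)+\sup_{\mathcal C_\delta}q_N\le\eta^2 .$$
Following the Brownian motion started at $x$ shows that $\xi_m=(h_m-h_{m+1})^+$ satisfies $\mathbb E\,\xi_m^2\le1$.

For each realisation, walk from $0$ to $n$ as follows. If the current time $m$ is not bad and $m\le n-N$, jump to some $m+k$ with $1\le k\le N$ and $h_{m+k}-h_m>vk$. Otherwise step to $m+1$, losing at most $\xi_m$. Since $h_0\ge0$, adding the increments gives
$$h_n\ge vn-\sum_{m=0}^{n-1}(v+\xi_m)\,\mathbf 1\{m\text{ is bad or }m>n-N\}.$$
By Cauchy–Schwarz, $\mathbb E\,h_n\ge vn-(v+1)(\eta n+N)$, uniformly in $\Gamma$. Divide by $n$ and let $n\to\infty$, then $\eta\to0$ and $v\to K$. ∎

## 4. Sweeping a small disc

On small scales the flow is almost a Brownian translation. With positive probability, the preimage of a point therefore draws a fence.

**Lemma 7.** *For every $\Lambda>0$ there are $r,p>0$ and events $E(\gamma,z)\in\mathcal F_2$, defined for nontrivial $\gamma$ and $z\in\mathbb R^2$, such that:*

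1. *on $E(\gamma,z)$ we have $D(z,r/2)\subset\mathcal W_2(\gamma)$;*
2. *if $\operatorname{diam}\gamma\ge2$ and $\operatorname{dist}(z,\gamma)\le\Lambda$, then $\mathbb P(E(\gamma,z))\ge p$.*

*Proof.* Fix a polygonal path $\ell:[0,1]\to D(0,5)$ with $\ell(0)=0$ that runs along $I_1,\dots,I_4$ during four subintervals. For $r\le1$, put $\Psi_s(u)=r^{-1}\Phi_{r^2s}(ru)$ and
$$G_r=\big\{\,|\Psi_s(u)-u+\ell(s)|\le\tfrac12\ \text{ for all }s\in[0,1],\ |u|\le7\,\big\}.$$
The process $\Psi_s(0)$ is a standard Brownian motion. It stays within $\frac14$ of $-\ell$ with a probability $2p_0>0$ that does not depend on $r$. Moreover, for $s\le1$ and $|u|\le7$,
$$|\Psi_s(u)-\Psi_s(0)-u|\le7\sup\{\|\nabla\Phi_t(x)-I\|:t\le r^2,\ |x|\le7r\}.$$
By (F1), the right side tends to $0$ almost surely as $r\to0$. Hence $\mathbb P(G_r)\ge p_0$ for all small $r$.

Suppose that $G_r$ occurs. Let $|y|\le\frac12$ and consider the continuous path $\zeta(s)=\Psi_s^{-1}(y)$, which starts at $y$. As long as $|\zeta(s)|\le7$, we have $|\zeta(s)-\ell(s)|\le1$ and hence $|\zeta(s)|\le6$. By continuity, $|\zeta-\ell|\le1$ on all of $[0,1]$. Thus four arcs of $\zeta$ satisfy the hypothesis of Lemma 3.

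Let $S$ be a connected set that meets $D$ and has diameter at least $9>6\sqrt2$. By Lemma 3 it contains some $\zeta(s)$, which means that $y\in\Psi_s(S)$. Undoing the scaling, we have shown that on $G_r$, every connected set that meets $D(0,r)$ and has diameter at least $9r$ sweeps all of $D(0,r/2)$ by time $r^2$.

Let $E(\gamma,z)$ be the event that $\operatorname{dist}(z,\gamma_1)<r$, that $d_1\ge9r$, and that $G_r$ occurs for the flow $x\mapsto\Phi_{1,1+t}(z+x)-z$. Assertion 1 follows from the previous paragraph.

For assertion 2, follow a point of $\bar\gamma$ within distance $\Lambda$ of $z$. Its position at time $1$ is Gaussian, so $\mathbb P(\operatorname{dist}(z,\gamma_1)<r)\ge c_\Lambda r^2$ for some $c_\Lambda>0$. By Lemma 1(b), $\mathbb P(d_1<9r)\le Cr^3$. Independence of increments gives
$$\mathbb P(E(\gamma,z))\ge p_0(c_\Lambda r^2-Cr^3)=:p,$$
which is positive for small $r$. ∎

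## 5. The inner bound

**Proposition 8.** *For every $v\in(0,K)$ there are $r,\theta,A>0$ with the following property. For every nontrivial $\gamma$ with $\operatorname{diam}\gamma\ge2$ and every $z\in\mathbb R^2$, there is a random time $T_z$ such that*
$$D(z,r/2)\subset\mathcal W_{T_z}(\gamma)\qquad\text{and}\qquad\mathbb E\,e^{\theta vT_z}\le e^{\theta(\operatorname{dist}(z,\gamma)+A)} .$$

*Proof.* We choose an integer $T\ge2$, then $\Lambda$, then $r$, $p$ and $E=E(\gamma,z)$ from Lemma 7, then $A$, and finally $\theta$. None of the constants will depend on $\gamma$ or $z$. Put
$$\tau=\inf\{t\ge T:d_t\ge2\},\qquad X=\operatorname{dist}(z,\gamma_\tau)-\operatorname{dist}(z,\gamma)+v\tau-A\mathbf 1_E .$$
We will arrange that
$$\mathbb E\,e^{\theta X}\le1.\tag{5}$$
The reason is that a set far from $z$ approaches it faster than $v$ on average, while a set near $z$ has a chance of collecting the large reward $A$.

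*Step 1: a bound on $X$.* Translate so that $0$ is a point of $\bar\gamma$ nearest to $z$, and write $z=|z|e$ with $|e|=1$. By (T), $\bar\gamma$ contains some $\Gamma\in\mathcal C_1$. Let $y\in\Phi_T(\Gamma)$ maximise $y\cdot e$, with ties broken by the perpendicular coordinate. Then $y\cdot e=H_T^e(\Gamma)$ and $|y|\le R_T$. Set
$$\xi=\Phi_{T,\tau}(y)-y,\qquad J=|\xi|+v(\tau-T).$$
Since $y+\xi$ lies in the closure of $\gamma_\tau$,
$$X\le Y:=|z-y|-|z|+vT+J-A\mathbf 1_E .$$

By Lemma 1(a),(c) and the Markov property, $\mathbb E\,e^{c(\tau-T)}\le1+2^\alpha\mathbb E\,d_T^{-\alpha}\le C$. Each coordinate $\xi_i$ is a Brownian motion stopped at time $\tau-T$. For $\lambda=\pm\sqrt{c/2}$, Cauchy–Schwarz and the exponential martingale give
$$\big(\mathbb E\,e^{\lambda\xi_i}\big)^2\le\mathbb E\,e^{2\lambda\xi_i-2\lambda^2(\tau-T)}\cdot\mathbb E\,e^{c(\tau-T)}\le C .$$
So $J$ has an exponential moment bounded uniformly in $T$, $\gamma$ and $z$. In particular $\mathbb E\,J\le C_1$, where $C_1$ depends only on $b$ and $v$.

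*Step 2: choice of constants.* Since $v<K$, Proposition 6 provides $T\ge2$ such that $\mathbb E\,H_T^e(\Gamma)\ge vT+C_1+2$ for all $\Gamma\in\mathcal C_1$ and all $e$. Put $\Lambda=\mathbb E\,R_T^2$.

If $|z|>\Lambda$, the elementary inequality $|z-y|-|z|\le-y\cdot e+|y|^2/(2|z|)$ gives
$$\mathbb E\,Y\le-(vT+C_1+2)+\tfrac12+vT+C_1\le-1 .$$
If $|z|\le\Lambda$, Lemma 7 gives
$$\mathbb E\,Y\le\mathbb E\,R_T+vT+C_1-Ap\le-1,$$
provided $A$ is chosen large enough.

In both cases $|Y|\le R_T+vT+J+A$. By Lemma 2 and Step 1, $|Y|$ has an exponential moment bounded uniformly in $\gamma$ and $z$. The inequality $e^{\theta Y}\le1+\theta Y+\theta^2Y^2e^{\theta|Y|}$ now gives $\mathbb E\,e^{\theta Y}\le1-\theta+O(\theta^2)$, uniformly. So (5) holds for a small $\theta>0$.

*Step 3: iteration.* Let $\tau_0=0$ and $\tau_k=\inf\{t\ge\tau_{k-1}+T:d_t\ge2\}$. Define $X_k$ and $E_k$ like $X$ and $E$, for the set $\gamma_{\tau_{k-1}}$ and the flow restarted at $\tau_{k-1}$. By (F1) and (5), $\exp(\theta(X_1+\dots+X_k))$ is a supermartingale with respect to $(\mathcal F_{\tau_k})$.

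Let $\kappa$ be the first $k$ for which $E_k$ occurs. Put $T_z=\tau_\kappa$, with $\tau_\infty=\infty$. The distances telescope, so
$$X_1+\dots+X_{k\wedge\kappa}\ge v\tau_{k\wedge\kappa}-\operatorname{dist}(z,\gamma)-A .$$
Optional stopping and monotone convergence give the stated bound on $\mathbb E\,e^{\theta vT_z}$. In particular $\kappa<\infty$ almost surely. By Lemma 7, the disc $D(z,r/2)$ has been swept by time $\tau_{\kappa-1}+2\le T_z$. ∎

**Proof of the Theorem.** The outer inclusion follows from (3), because $\mathcal W_s(\gamma)$ is bounded for each finite $s$.

For the inner inclusion, Lemma 1(c) shows that $d_t\ge2$ at an almost surely finite stopping time. A finite delay is absorbed by $\varepsilon$, so by (F1) we may assume that $\operatorname{diam}\gamma\ge2$.

Choose $u$ and $v$ with $(1-\varepsilon)K<u<v<K$, and take $r,\theta,A$ from Proposition 8. Cover $D(0,un)$ by $O(n^2)$ discs $D(z,r/2)$ with $|z|\le un$. Each centre satisfies $\operatorname{dist}(z,\gamma)\le un+O(1)$. By Markov's inequality, the probability that $T_z>n$ for one of these centres is
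$$O\big(n^2e^{-\theta(v-u)n}\big).$$
By the Borel–Cantelli lemma, almost surely $D(0,un)\subset\mathcal W_n(\gamma)$ for all large $n$. Hence, for all large $t$,
$$(1-\varepsilon)t\mathcal B\subset D(0,u\lfloor t\rfloor)\subset\mathcal W_{\lfloor t\rfloor}(\gamma)\subset\mathcal W_t(\gamma).\qquad∎$$
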